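\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\newcommand{\Hi}{H^{(\infty)}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}

\begin{document}

\title{A characterization of the double commutant property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert module over an arbitrary operator algebra satisfies the double
commutant theorem if and only if every submodule of its infinite multiple is a
strong limit of direct summands. On a separable space this happens if and only
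if every such submodule is the closure of $R(\ker S)$ for two module maps $R$
and $S$. The sufficient conditions of Blecher and Solel correspond to $S=0$ and
to $R=I$. We also describe the double commutant of any set of operators by
linear equations, and we show by examples that these statements are sharp.
\end{abstract}

\maketitle

\section{Introduction.}

Von Neumann's double commutant theorem \cite{vN} rests on one feature of
selfadjoint algebras: each invariant subspace is the range of a projection in
the commutant. A nonselfadjoint algebra lacks this feature, and whether its
double commutant reduces to its weak* closure depends on how it is represented.
Blecher and Solel \cite{BS} proved that a Hilbert module over an operator
algebra with a contractive approximate identity (c.a.i.) has this {\em double
commutant property} if it is a generator, a cogenerator, or completely
sub-tracing. They asked how far the property is from conditions of this kind.
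Another sufficient condition is Gifford's complete reduction property
\cite{Gi}. Daws \cite{Da} obtained an analogue of the Blecher--Solel theorem
for dual Banach algebras, and the property has been analysed for special
classes, such as algebras built from masa bimodules \cite{MM} and diagonal
operators \cite{WY}. Here we give conditions which are necessary as well as
sufficient, for every representation of every operator algebra. They come from
a description of the double commutant which is valid whether or not the
property holds.

The algebra $\mathcal T_2$ of upper triangular $2\times2$ matrices shows what
the earlier conditions miss. Let it act on $H=H_1\oplus H_2$, where
$H_1=H_2=\ell^2$, with $e_{11},e_{22}$ acting as the coordinate projections and
$e_{12}$ as $t=\operatorname{diag}(1,4^{-1},4^{-2},\dots):H_2\to H_1$. Since
$t$ is not invertible, this module has the double commutant property
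\cite[Section 5]{BS}. Its commutant consists of the operators $a\oplus d$ with
$at=td$, and for these $a=0$ if and only if $d=0$. So the submodule $H_1$
contains no nonzero range, and lies in no proper kernel, of an operator in the
commutant. The commutant detects $H_1$ all the same. If $v$ is the unilateral
shift then $s=\frac12v\oplus2v$ is in the commutant, and $H_1$ is the set of
first terms of the square summable solutions of $z_{m+1}=sz_m$. Thus $H_1$ is
the image of a kernel. We shall see that, up to closure, this is how every
submodule arises when a separable module has the double commutant property.

Let us fix the terminology. A {\em Hilbert module} over an operator algebra $A$
is a Hilbert space $H$ with a representation $\pi:A\to B(H)$. We assume neither
an approximate identity nor nondegeneracy. We write $\cW$ for the weak* closure
of $\pi(A)+\bC I$, and say that $H$ has the {\em double commutant property} if
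$\pi(A)''=\cW$. In the setting of \cite{BS}, where $A$ has a c.a.i.\ and $\pi$
is nondegenerate, $\cW$ is the weak* closure of $\pi(A)$, so the definition
agrees with theirs. For a countable set $J$ we write $H^{(J)}$ for the space of
square summable families $(z_j)_{j\in J}$ in $H$, and $\Hi=H^{(\bN)}$.
Operators on $H$ act on these spaces coordinatewise. Submodules are closed,
module maps are bounded, and $[X]$ is the closed linear span of $X$. A {\em
summand} is the range of an idempotent endomorphism, not necessarily an
orthogonal one. Subspaces converge {\em strongly} if their orthogonal
projections do. We call a submodule of $\Hi$ {\em basic} if it equals
$$\overline{R(\ker S)}$$
for some endomorphisms $R$ and $S$ of $\Hi$.

Next let $\cS$ be any subset of $B(H)$. A {\em system over $\cS$} in the
unknowns $(z_j)_{j\in J}$ is a countable list of equations, each of which is
either a finite scalar relation $\sum_jc_jz_j=0$, or is of the form $z_q=sz_p$
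with $s\in\cS$. Solutions are always required to lie in $H^{(J)}$. If
$J_0\subset J$, then the image of the solution space under the coordinate
projection onto $H^{(J_0)}$ is called an {\em $\cS$-definable} subspace.

We can now state our two theorems.

\begin{theorem}\label{main}
For a Hilbert module $H$ over an operator algebra $A$, the following are
equivalent.
\begin{itemize}
\item[(1)] $H$ has the double commutant property.
\item[(2)] Every submodule of $\Hi$ is a closed span of intersections of basic
submodules.
\item[(3)] Every submodule of $\Hi$ is a strong limit of summands.
\end{itemize}
If $H$ is separable, these are also equivalent to each of the following.
\begin{itemize}
\item[(4)] Every submodule of $\Hi$ is basic.
\item[(5)] Every submodule of $\Hi$ has the form
$\{x:Rx\in\overline{\ran S}\}$ for some endomorphisms $R$ and $S$ of $\Hi$.
\item[(6)] For each $\xi\in\Hi$ there is a $\xi'\in\Hi$ such that the submodule
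generated by $\xi\oplus\xi'$ is the kernel of an endomorphism of
$\Hi\oplus\Hi$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{def}
Let $\cS$ be any set of operators on a separable Hilbert space $H$.
\begin{itemize}
\item[(1)] A closed subspace of $H^{(n)}$, $1\le n\le\infty$, is invariant
under $\cS'$ if and only if it is the closure of an $\cS$-definable subspace.
\item[(2)] An operator $T\in B(H)$ belongs to $\cS''$ if and only if its graph
is the closure of an $\cS$-definable subspace of $H\oplus H$.
\end{itemize}
On an arbitrary Hilbert space both statements hold with closed spans of
intersections of such closures in place of a single closure.
\end{theorem}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
This half is von Neumann's argument. Each weak* continuous functional on $B(H)$
has the form $T\mapsto\langle T\xi,\eta\rangle$ with $\xi,\eta\in\Hi$. Hence
submodules of $\Hi$ are $\cW$-invariant, and the submodule generated by $\xi$
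is $[\cW\xi]$. By the Hahn--Banach theorem, $T\in\cW$ as soon as
$T\xi\in[\cW\xi]$ for all $\xi\in\Hi$. Clearly $\cW\subset\pi(A)''$.

Let $T\in\pi(A)''$. The matrix entries of an endomorphism lie in $\pi(A)'$, so
$T$ commutes with every endomorphism. It therefore leaves invariant the basic
submodules, the summands, and the subspaces in (5). Invariance passes to closed
spans, intersections and strong limits. Thus each of (2)--(5) gives
$T\xi\in[\cW\xi]$ for all $\xi$. Under (6) we have
$T(\xi\oplus\xi')\in[\cW(\xi\oplus\xi')]$, and projecting onto the first
summand gives the same conclusion.
\end{proof}

To compare this with \cite{BS}, recall that the modules considered there are
nondegenerate and completely contractive. By \cite[Lemma 2.1]{BS}, $H$ is a
{\em generator} if every module is the closed span of the ranges of module maps
from $H$, and a {\em cogenerator} if the module maps into $H$ separate the
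points of every module. It is {\em sub-tracing} if the first condition holds
for the submodules of $H$, and {\em completely sub-tracing} if $\Hi$ is
sub-tracing. If $H$ is a generator or is completely sub-tracing, then (2) holds
with $S=0$ and with no intersections. If $H$ is a cogenerator then, on passing
to the quotients $\Hi/K$, we see that (2) holds with $R=I$ and with no spans.
So Theorem \ref{main} contains \cite[Theorem 1.1]{BS}. It also contains
Gifford's double commutant theorem, whose hypothesis is that every submodule of
$\Hi$ is a summand.

The substance of Theorem \ref{main} is the necessity of the conditions, and
here our models come from algebra. Definable subspaces are an analytic version
of the pp-definable subgroups of the model theory of modules. Lemma \ref{sep}
below is patterned on Herzog's criterion for the vanishing of a tensor
\cite[Chapter 1]{Pr}, and Theorem \ref{def}(2) on the relation between
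definable scalars and biendomorphism rings \cite{BP}. Condition (6) is an
analogue of the Auslander--Solberg description of faithfully balanced modules
by an exact sequence $0\to A\to M_0\to M_1$ (see \cite{AS} and
\cite[Section 2]{CMRS}). The additional point on Hilbert space is that square
summability of the unknowns turns a sequence of approximate identities into one
exact system.

Theorem \ref{def} is proved in Section 2, and Theorem \ref{main} is completed
in Sections 3 and 4. Section 5 shows that none of $R$, $S$, the closure, the
separability and the infinite multiplicity can be removed from (4). There we
also answer a question of \cite{BS} on semigenerators, and show that every
subspace lattice has the property (p) of Shulman and Todorov. Section 6
computes the double commutant in the universal representations of an algebra
without a c.a.i.

Two elementary facts will be used repeatedly. First, if $K$ and $N$ are closed
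subspaces, $\xi\in K$ and $\eta\in K^\perp$, then
\begin{equation}\label{strong}
\|(P_N-P_K)(\xi+\eta)\|\le\dist(\xi,N)+\dist(\eta,N^\perp).
\end{equation}
Second, suppose that $J\supset\bN$ is countable. Choose bijections $J\to\bN$
which fix $1,\dots,n$, and let $U_n:H^{(J)}\to\Hi$ be the unitaries which
relabel the coordinates accordingly. These are module maps, and
\begin{equation}\label{relabel}
U_n(h\oplus0)\to h\qquad(h\in\Hi).
\end{equation}

\section{Systems and definable subspaces}

It costs nothing to work a little more generally. Fix a family $\cG$ of closed
subspaces of $H\oplus H$, and put
$$M=\{T\in B(H):(T\oplus T)G\subset G\text{ for all }G\in\cG\}.$$
This is a unital algebra. In this section and in Section 4, a {\em system} is a
countable list of conditions, each of one of the forms
\begin{itemize}
\item[(a)] $\sum_jc_jz_j=0$, a finite sum with scalar coefficients;
\item[(b)] $(z_p,z_q)\in G$, where $G\in\cG$.
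\end{itemize}
A {\em definable} subspace is again a coordinate projection of the space of
square summable solutions. Solution spaces are closed and $M$-invariant, so
definable subspaces are $M$-invariant. If $\cG$ consists of the graphs of the
operators in $\cS$, then $M=\cS'$ and we recover the systems of Section 1.
Throughout, $J_0$ is a countable set.

\begin{lemma}\label{sep}
Let $\xi\in H^{(J_0)}$, let $E$ be a separable subspace of $H^{(J_0)}$
orthogonal to $M\xi$, and let $\epsilon>0$. There are a countably infinite set
$J'$, a vector $\xi'\in H^{(J')}$ with $\|\xi'\|<\epsilon$, and a system in the
unknowns $x\oplus y\in H^{(J_0)}\oplus H^{(J')}$, such that $\xi\oplus\xi'$ is
a solution, and $x\perp E$ for every solution $x\oplus y$.
\end{lemma}

\begin{proof}
Suppose first that $E=\bC\eta$. Write $\omega_{u,v}(T)=\langle Tu,v\rangle$,
and let $Z\subset B(H)_*$ be the linear span of the functionals
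$$\omega_{g,h}+\omega_{g',h'},\qquad (g,g')\in G,\quad(h,h')\perp G,\quad
G\in\cG.$$
The annihilator of $Z$ in $B(H)$ is $M$. The functional
$\omega=\sum_{i\in J_0}\omega_{\xi_i,\eta_i}$ vanishes on $M$, so by the
Hahn--Banach theorem it lies in the norm closure of $Z$.

Put $\delta_k=2^{-k-1}\epsilon$ for $k\ge1$. Choose finite sets $F_k$
increasing to $J_0$, and elements $w_k\in Z$, such that
\begin{equation}\label{split}
\sum_{i\in F_k}\omega_{\xi_i,\eta_i}=w_k+r_k,\qquad\|r_k\|<\delta_k^2 .
\end{equation}
The functional $r_k$ is given by an operator of finite rank. Its singular value
decomposition yields a finite sum
$$r_k=\sum_j\omega_{u_{kj},v_{kj}},\qquad
\sum_j\|u_{kj}\|^2=\sum_j\|v_{kj}\|^2<\delta_k^2 .$$
Also $w_k$ is a finite sum
$\sum_l(\omega_{g_{kl},h_{kl}}+\omega_{g'_{kl},h'_{kl}})$, with
$(g_{kl},g'_{kl})\in G_{kl}\in\cG$ and $(h_{kl},h'_{kl})\perp G_{kl}$.
Multiplying the $g$'s by a small positive number and the $h$'s by its
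reciprocal, we may assume that
$\sum_l(\|g_{kl}\|^2+\|g'_{kl}\|^2)<\delta_k^2$.

Let $\xi'$ be the family which lists all the vectors $u_{kj},g_{kl},g'_{kl}$,
each with an index of its own, followed by infinitely many zeros. Then
$\|\xi'\|^2\le2\sum_k\delta_k^2<\epsilon^2$. Set $\zeta=\xi\oplus\xi'$. Our
system has two parts. We impose every finite scalar relation satisfied by the
coordinates of $\zeta$; countably many suffice, since these relations form a
vector space of countable dimension. And for all $k$ and $l$ we require the
pair of unknowns in the positions of $g_{kl}$ and $g'_{kl}$ to lie in $G_{kl}$.
Certainly $\zeta$ is a solution.

Let $z=x\oplus y$ be any solution. By the scalar relations there is a linear
map $f$, possibly unbounded, on the linear span of the coordinates of $\zeta$,
which takes each of them to the corresponding coordinate of $z$. Fix $k$, and
choose $X\in B(H)$ agreeing with $f$ on the finitely many vectors $\xi_i$
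($i\in F_k$), $u_{kj}$, $g_{kl}$ and $g'_{kl}$. Since
$(Xg_{kl},Xg'_{kl})\in G_{kl}$, we have $w_k(X)=0$. Evaluating \eqref{split} at
$X$ gives
$$\Bigl|\sum_{i\in F_k}\langle x_i,\eta_i\rangle\Bigr|
=\Bigl|\sum_j\langle f(u_{kj}),v_{kj}\rangle\Bigr|\le\|y\|\,\delta_k ,$$
because the $f(u_{kj})$ occupy distinct coordinates of $y$. Letting
$k\to\infty$ we obtain $\langle x,\eta\rangle=0$.

For general $E$, take a dense sequence $(\eta^n)_{n\ge1}$ in $E$. Apply the
case just proved to $\eta^n$ and $2^{-n}\epsilon$, using disjoint sets of
auxiliary unknowns. The union of the resulting systems has the required
properties.
\end{proof}

\begin{proposition}\label{sepsub}
Let $K$ be a closed $M$-invariant subspace of $H^{(J_0)}$, and let
$K_0\subset K$ and $E\subset K^\perp$ be separable subspaces. Then there is a
definable subspace $D$ with $K_0\subset\overline D$ and $D\perp E$.
\end{proposition}

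\begin{proof}
Let $(\xi^m)_{m\ge1}$ be dense in $K_0$. By Lemma \ref{sep} there are systems
$\Sigma_m$ in unknowns $x^m\oplus y^m$ which define subspaces $D_m$ with
$\xi^m\in D_m\perp E$. Form a new system in the unknowns $x$, $x^m$, $y^m$ and
$\sigma^m$ ($m\ge1$), where $x,x^m,\sigma^m\in H^{(J_0)}$. It consists of all
the $\Sigma_m$, together with the equations
$$x=\sigma^1,\qquad\sigma^m=x^m+\sigma^{m+1}\quad(m\ge1),$$
read coordinate by coordinate. Let $D$ be the set of $x$-components of its
solutions. A solution is square summable, so $\sigma^m\to0$ and
$x=\sum_mx^m$. Hence $D\perp E$. On the other hand $D_m\subset D$: given a
solution $x^m\oplus y^m$ of $\Sigma_m$, put $x=\sigma^1=\dots=\sigma^m=x^m$ and
let the remaining unknowns be zero. Thus $K_0\subset\overline D$.
\end{proof}

\begin{corollary}\label{lat}
A closed subspace $K$ of $H^{(J_0)}$ is $M$-invariant if and only if it is a
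closed span of intersections of closures of definable subspaces. If $H$ is
separable, then $K$ is $M$-invariant if and only if it is the closure of one
definable subspace.
\end{corollary}

\begin{proof}
The subspaces described are $M$-invariant. Conversely, let $K$ be
$M$-invariant. For $\xi\in K$ and $\eta\in K^\perp$, Proposition \ref{sepsub}
provides a definable $D_{\xi,\eta}\perp\eta$ whose closure contains $\xi$. Then
$\bigcap_\eta\overline{D_{\xi,\eta}}$ contains $\xi$ and lies in $K$, so these
intersections span $K$. If $H$ is separable, take $K_0=K$ and $E=K^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{def}]
For (1), apply Corollary \ref{lat} to the graphs of the operators in $\cS$. For
(2), note that $T\in\cS''$ exactly when the graph of $T$ is invariant under
$\cS'$.
\end{proof}

\section{Basic submodules and summands}

Now let $H$ be a Hilbert $A$-module, and take $\cS=\pi(A)'$, so that
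$M=\pi(A)''$. The equations of a system over $\cS$ can be written as
$\rho_n(z)=0$, where each $\rho_n:H^{(J)}\to H$ is a module map. After
rescaling we may assume that $\|\rho_n\|\le2^{-n}$. The solution space is then
the kernel of the module map $S=(\rho_n)_n:H^{(J)}\to\Hi$. Coordinate
projections are module maps too, and $H^{(J)}\cong\Hi$ when $J$ is infinite.
Therefore {\em the closure of a definable subspace of $\Hi$ is a basic
submodule}.

\begin{proposition}\label{summ}
Every closed $\pi(A)''$-invariant subspace $K$ of $\Hi$ is a strong limit of
summands.
\end{proposition}

\begin{proof}
Let $\xi^1,\dots,\xi^r\in K$, $\eta^1,\dots,\eta^r\in K^\perp$ and
$\epsilon>0$. By \eqref{strong} it is enough to find a summand $N$ with
$\dist(\xi^p,N)<\epsilon$ and $\dist(\eta^p,N^\perp)<\epsilon$ for all $p$. By
Proposition \ref{sepsub} there are endomorphisms $R$ and $S$ such that
$\overline{R(\ker S)}$ contains every $\xi^p$ and is orthogonal to every
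$\eta^p$.

Choose $y^p\in\ker S$ with $\|\xi^p-Ry^p\|<\epsilon/2$, and then $\delta>0$
with $\delta\|y^p\|<\epsilon/2$ for all $p$. Since $R^*\eta^p$ lies in
$(\ker S)^\perp=\overline{\ran S^*}$, we can write
$R^*\eta^p=S^*\theta^p+e^p$ with $\|e^p\|<\delta\epsilon/2$. Finally choose
$\tau>0$ with $\|\theta^p\|<\tau\epsilon/2$ for all $p$, and put
$$N_0=\{(Ry,\ \tau Sy,\ \delta y):y\in\Hi\}\subset\Hi\oplus\Hi\oplus\Hi .$$
This is a summand, being the range of the idempotent endomorphism
$$(x,w,y)\mapsto(\delta^{-1}Ry,\ \tau\delta^{-1}Sy,\ y).$$
It contains $(Ry^p,0,\delta y^p)$, which is within $\epsilon$ of $(\xi^p,0,0)$.
It is orthogonal to $(\eta^p,-\theta^p/\tau,-e^p/\delta)$, which is within
$\epsilon$ of $(\eta^p,0,0)$. By \eqref{relabel}, $N=U_nN_0$ will do for large
$n$.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(2)--(5)} in Theorem \ref{main}]
If $\pi(A)''=\cW$ then every submodule of $\Hi$ is $\pi(A)''$-invariant. So (2)
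and (4) follow from Corollary \ref{lat}, and (3) from Proposition \ref{summ}.
The algebra $\pi(A)^*$ also has the double commutant property. Its submodules
are the orthogonal complements of those of $\pi(A)$, and its endomorphisms are
the adjoints of those of $\pi(A)$. By (4) for $\pi(A)^*$, each submodule $K$
satisfies $K^\perp=\overline{R^*(\ker S^*)}$ for some $A$-endomorphisms $R$ and
$S$. This says that $K=\{x:Rx\in\overline{\ran S}\}$, which is (5).
\end{proof}

{\bf Remarks.} 1) If $A$ is separable and $H$ is arbitrary, then $H$ has the
double commutant property if and only if every separable submodule $K$ of $\Hi$
is basic. Sufficiency follows from (2), since cyclic submodules are separable.
For necessity, choose a separable subspace $H_0$ which reduces $\pi(A)$, with
$K\subset H_0^{(\infty)}$, and let $P\in\pi(A)'$ be the projection onto $H_0$.
Proposition \ref{sepsub} gives $R$ and $S$ with
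$K\subset\overline{R(\ker S)}\perp H_0^{(\infty)}\ominus K$. Then
$K=\overline{PR(\ker S)}$.

2) Some authors use the weak operator closure of $\pi(A)+\bC I$ in place of
$\cW$. An operator lies in that closure exactly when it preserves the
submodules of $H^{(n)}$ for all finite $n$. So the same proofs characterize
this weaker property, by (2), (3) or (in the separable case) (4) restricted to
submodules supported on finitely many coordinates.

\section{Cyclic submodules and kernels}

We return to the setting of Section 2. The next result says that the coordinate
projection becomes unnecessary once a vector has been suitably lengthened.

\begin{proposition}\label{cyc}
Suppose that $H$ is separable, and let $\xi\in H^{(J_0)}$. There is a
$\xi'\in\Hi$ such that $[M(\xi\oplus\xi')]$ is the solution space of a system.
\end{proposition}

\begin{proof}
Put $J_n=J_0\sqcup(\{1,\dots,n\}\times\bN)$ and $J=\bigcup_nJ_n$. Let $P_n$ be
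the projection of $H^{(J)}$ onto $H^{(J_n)}$. Since $H$ is separable, there are
finite rank projections $Q_n\le P_n$ which converge strongly to the identity.
We construct vectors $\zeta^n\in H^{(J_n)}$, starting from $\zeta^0=\xi$.

Given $\zeta^n$, let $K_n=[M\zeta^n]$. The vectors $T\zeta^n$ of norm at most
$1$, with $T\in M$, are dense in the unit ball of $K_n$, and the image of this
ball under $Q_n$ is totally bounded. Hence there is a finite set
$\mathcal F_n\subset M$ with two properties: $\|T\zeta^n\|\le1$ for
$T\in\mathcal F_n$, and for each $x$ in the unit ball of $K_n$ some
$T\in\mathcal F_n$ satisfies $\|Q_n(x-T\zeta^n)\|<2^{-n}$. Let $C_n$ be the
largest of $1$ and the norms of the elements of
$\mathcal F_0\cup\dots\cup\mathcal F_n$. Apply Lemma \ref{sep} to $\zeta^n$,
with $E=H^{(J_n)}\ominus K_n$ and $\epsilon=2^{-n-1}/C_n$. We obtain a system
$\Sigma_n$ in unknowns indexed by $J_{n+1}$, and a solution $\zeta^{n+1}$ of
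it, such that
$$P_n\zeta^{n+1}=\zeta^n,\qquad\|\zeta^{n+1}-\zeta^n\|<2^{-n-1}/C_n ,$$
and such that $P_n$ maps every solution of $\Sigma_n$ into $K_n$.

The $\zeta^n$ converge to a vector $\zeta=\xi\oplus\xi'\in H^{(J)}$ with
$P_n\zeta=\zeta^n$ and $\|\zeta-\zeta^n\|\le1/C_n$. Let $N$ be the solution
space of the union of the systems $\Sigma_n$. It is closed and $M$-invariant
and contains $\zeta$, so $[M\zeta]\subset N$.

Conversely, let $z\in N$ with $\|z\|\le1$. Then $P_nz$ lies in the unit ball of
$K_n$, so there is a $T_n\in\mathcal F_n$ with
$\|Q_n(P_nz-T_n\zeta^n)\|<2^{-n}$. As $T_n$ commutes with $P_n$, this means
that $\|Q_n(z-T_n\zeta)\|<2^{-n}$. Moreover
$\|T_n\zeta\|\le1+C_n\|\zeta-\zeta^n\|\le2$. For $h\in H^{(J)}$ it follows that
$$|\langle z-T_n\zeta,h\rangle|\le2^{-n}\|h\|+3\|h-Q_nh\|\to0 .$$
Thus $T_n\zeta\to z$ weakly, and so $z\in[M\zeta]$.
\end{proof}

If $H$ has the double commutant property and $\cS=\pi(A)'$, then $M=\cW$, and
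$[M(\xi\oplus\xi')]$ is the submodule generated by $\xi\oplus\xi'$. We saw in
Section 3 that a solution space is the kernel of a module map. So (1) implies
(6), and the proof of Theorem \ref{main} is complete.

\section{Complements and examples}

The first three examples concern the form of condition (4).

\medskip

{\bf Example 1.} {\em Both $R$ and $S$ are needed.} Consider the
$\mathcal T_2$-module of Section 1. The endomorphisms of $\Hi$ are the
operators $a\oplus d$ on $H_1^{(\infty)}\oplus H_2^{(\infty)}$ with $at=td$.
Since $t$ is injective and has dense range, $a=0$ if and only if $d=0$. Hence
$H_1^{(\infty)}$ contains no nonzero range of an endomorphism, and is contained
in no proper kernel. Thus neither $S=0$ nor $R=I$ can be arranged in (4). In
particular this module has the double commutant property but satisfies none of
the hypotheses of \cite[Theorem 1.1]{BS}.

\medskip

{\bf Example 2.} {\em The closure and the separability are needed.} Let $N$ be
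a selfadjoint operator of norm at most $\frac12$ on a Hilbert space $E$, and
let $H^2$ be the Hardy space of the disc. On $H=H^2\oplus E$ put
$$B=\{M_f\oplus f(N):f\in H^\infty\},\qquad A=B'.$$
Being a commutant, $A$ has the double commutant property.

We claim that $A'=B$. An element of $A'$ commutes with the projection onto
$H^2$ and with $M_z\oplus N$, so it has the form $M_f\oplus Y$. For $g\in E$,
the map $V_g:H^2\to E$ given by $V_gh=h(N)g$ is bounded, and its extension by
zero belongs to $A$. Hence $Yg=YV_g1=V_gf=f(N)g$, which proves the claim.
Consequently each endomorphism of $\Hi$ is given by a bounded analytic
$B(\ell^2)$-valued function on the disc. Next, if $V:E\to H^2$ satisfies
$VN=M_zV$, then $\|Vg\|=\|VN^ng\|\to0$, so $V=0$. It follows that every closed
subspace $K$ of $E$ which is invariant under $\{N\}'$ is a submodule of $H$. We
place it in the first coordinate of $\Hi=H\otimes\ell^2$. In both cases below,
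$N$ is multiplication by the variable, and $\delta_\lambda$ is the unit vector
supported at the point $\lambda$.

(i) Let $E=\ell^2(\{0,\frac12,\frac13,\dots\})$ and $K=\{g\in E:g(0)=0\}$.
Suppose that $K=R(\ker S)$. By the open mapping theorem there is a bounded
sequence in $\ker S$ which $R$ maps to the vectors $\delta_{1/n}\otimes e_1$.
Evaluating its $n$th term at $1/n$, we get a bounded sequence $v_n\in\ell^2$
with $S(1/n)v_n=0$ and $R(1/n)v_n=e_1$. The functions $R$ and $S$ are norm
continuous at $0$, so a weak cluster point $v$ of $(v_n)$ satisfies $S(0)v=0$
and $R(0)v=e_1$. Then $\delta_0\otimes e_1\in R(\ker S)=K$, a contradiction. So
the closure cannot be omitted from (4), nor from Theorem \ref{def}(1).

(ii) Let $E=L^2[0,\frac12]\oplus\ell^2([0,\frac12])$ and $K=L^2[0,\frac12]$.
This subspace is invariant under the $*$-algebra $\{N\}'$, since its complement
in $E$ is spanned by the eigenvectors of $N$. Suppose that $y\in\ker S$ and
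$0\ne Ry\in K$, and let $y(\cdot)$ be the component of $y$ in
$L^2([0,\frac12];\ell^2)$. There is a point $\lambda$ with
$S(\lambda)y(\lambda)=0$ and $R(\lambda)y(\lambda)\neq0$. Then
$\delta_\lambda\otimes y(\lambda)$ lies in $\ker S$, and $R$ maps it to a
nonzero vector orthogonal to $K$. Thus $K$ contains no nonzero basic submodule.
So (4) can fail for a nonseparable module with the double commutant property,
and the intersections in (2) cannot be omitted.

\medskip

{\bf Example 3.} {\em The infinite multiplicity is needed.} We use the recent
theorem that there is a nonscalar operator on a separable Hilbert space $H_0$
with no nontrivial closed hyperinvariant subspace (\cite{OA}; a shorter proof
is in \cite[Theorem 5.2]{MT}). Its commutant $B$ is a strongly closed unital
algebra, different from $B(H_0)$, with no nontrivial closed invariant subspace.

Fix a countable norm dense set of rank one projections on $H_0$. Let
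$x_1=I,x_2,x_3,\dots$ enumerate the operators $I+kp$, with $p$ in this set and
$k=0,1,2,\dots$. On $H=H_0^{(\infty)}$, let $A$ consist of the bounded matrices
$[a_{ij}]$ such that $x_i^{-1}a_{ij}x_j\in B$ for all $i$ and $j$. This is a
weak* closed unital algebra, and $A\ne B(H)$ because $a_{11}\in B$.

A nonzero submodule of $H$ contains a vector $h\ne0$ supported on a single
coordinate $j$, since $A$ contains the coordinate projections. It then contains
the dense subspace $x_iBx_j^{-1}h$ of the $i$th coordinate, for every $i$. So
the only submodules of $H$ are $0$ and $H$.

An element of $A'$ commutes with the coordinate projections, and with the
matrix whose only nonzero entry is $x_n$ in position $(n,1)$. It therefore has
the form $\bigoplus_nx_nTx_n^{-1}$. For $x_n=I+kp$ we have
$$p\,x_nTx_n^{-1}(I-p)=(1+k)\,pT(I-p),$$
so boundedness forces $pT(I-p)=0$. By continuity this holds for all rank one
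projections $p$, and hence $T$ is a scalar. Thus $A''=B(H)\ne A$, although
every submodule of $H$ is a summand. In particular $H$ is sub-tracing, so the
word `completely' cannot be deleted from \cite[Theorem 1.1]{BS}.

\medskip

{\bf Example 4.} Blecher and Solel call $H$ a {\em semigenerator} if it admits
a nonzero module map into each nonzero module, and a {\em semicogenerator} if
it admits one from each nonzero module. They ask in \cite[Section 5]{BS}
whether a completely isometric representation with both properties must have
the double commutant property. It need not.

Let $A=\mathcal T_4$, the upper triangular $4\times4$ matrices. Let
$\chi_1,\dots,\chi_4$ be the one dimensional modules given by the diagonal
entries, and let $H=\bC^4\oplus\chi_1\oplus\dots\oplus\chi_4$. The ideal
$\mathcal J$ of strictly upper triangular matrices is nilpotent. So each
nonzero nondegenerate module contains a vector $v\ne0$ with $\mathcal Jv=0$,
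and some $e_{ii}v$ spans a copy of $\chi_i$. The same argument for the adjoint
algebra gives a nonzero map onto some $\chi_i$. Thus $H$ has both properties.
Now the endomorphisms of $\bC^4$ are scalars, a module map $\chi_i\to\bC^4$ has
range in $\bC e_1$, and a module map $\bC^4\to\chi_i$ vanishes on
$e_1,e_2,e_3$. It follows that $e_{32}\oplus0$ commutes with $\pi(A)'$, but it
does not belong to $\pi(A)$.

\medskip

The generality of Section 2 has a further use. A {\em subspace lattice} is a
strongly closed lattice of closed subspaces containing $0$ and the whole space;
it is then closed under arbitrary spans and intersections. Let $\cP$ be the
lattice of all closed subspaces of $\ell^2$. For a subspace lattice $\cL$ on
$H$, let $\cL\otimes\cP$ be the subspace lattice on $H\otimes\ell^2$ generated
by the $L\otimes E$ with $L\in\cL$ and $E\in\cP$. Following Shulman and Todorov
\cite{ST}, $\cL$ has {\em property (p)} if $\cL\otimes\cP$ is reflexive. This
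amounts to the lattice tensor product formula for $\Alg\cL$ and the scalars, a
case which is recorded as open in \cite{PT} and is proved there under a rank
one density hypothesis.

\begin{corollary}\label{propp}
For every subspace lattice $\cL$ we have
$\Lat((\Alg\cL)\otimes I)=\cL\otimes\cP$. Thus every subspace lattice has
property (p).
\end{corollary}

\begin{proof}
The inclusion $\supset$ is clear. For the other, take
$\cG=\{L\oplus L:L\in\cL\}$, so that $M=\Alg\cL$. By Corollary \ref{lat} it
suffices to show that $\overline D\in\cL\otimes\cP$ for each definable
$D\subset\Hi$. Let $D$ be the projection of a solution space
$N\subset H^{(J)}$, where $J\supset\bN$, and let $\cL_J$ be the analogue of
$\cL\otimes\cP$ on $H\otimes\ell^2(J)$. A condition of type (a) defines a
subspace of the form $H\otimes E$. One of type (b) defines
$(L\otimes E)\vee(H\otimes E^\perp)$, where $E=[e_p,e_q]$. Hence $N\in\cL_J$,
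and so
$$\overline D\oplus0=(N\vee H^{(J\setminus\bN)})\cap H^{(\bN)}\in\cL_J .$$
The unitaries $U_n$ carry $\cL_J$ onto $\cL\otimes\cP$. By \eqref{strong} and
\eqref{relabel}, $U_n(\overline D\oplus0)$ converges strongly to $\overline D$.
\end{proof}

\section{Nonunital operator algebras}

Theorem \ref{main} needs no approximate identity, and we end by applying it to
the universal representations of \cite[Section 6]{BS}. In this section modules
are completely contractive. As in that paper, a module is {\em nondegenerate}
if the $C^*$-algebra generated by the image of $A$ acts nondegenerately. A
nondegenerate module $H$ is {\em $A$-universal} if each nondegenerate module is
unitarily equivalent to a reducing submodule of a multiple of $H$. It is
observed there that the formula $\pi(A)''=\overline{\pi(A)}^{weak*}$ fails for
such $H$ when $A$ has no c.a.i. In fact only the scalars are missing.

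\begin{corollary}\label{nonu}
If $A$ is any operator algebra and $H$ is $A$-universal, then
$$\pi(A)''=\overline{\pi(A)}^{weak*}+\bC I .$$
\end{corollary}

\begin{proof}
The right side is $\cW$, so we check (2) of Theorem \ref{main}. By
universality, each nondegenerate module is the closed span of the ranges of
module maps from $H$, and its points are separated by module maps into $H$. A
submodule of $\Hi$ splits as $K_0\oplus K_1$, where $K_1$ is a nondegenerate
module and $A$ acts as zero on $K_0$. Then $K_1$ is a closed span of ranges of
endomorphisms of $\Hi$.

It remains to treat $\bC v$, for $0\ne v\in K_0$. If the quotient module
$\Hi/\bC v$ is nondegenerate, then $\bC v$ is an intersection of kernels of
endomorphisms. If it is degenerate, then there is a nonzero bounded functional
$\varphi$ on $\Hi$ which vanishes on $\pi(A)\Hi$. In that case $\bC v$ is the
range of the endomorphism $x\mapsto\varphi(x)v$.
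\end{proof}

\medskip

Acknowledgments: The framework of this paper, and the algebra in Example 1, are
taken from \cite{BS}. That paper announces a sequel containing a
characterization of the double commutant property; we know of no published
version of it, and so have not been able to compare it with ours. Example 3
depends on the preprints \cite{OA,MT}, and nothing else here does.

\end{document}
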